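\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\textrm{c.c.}}
\newcommand{\Mp}{M_{\textrm{Pl}}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\LM}{\mathcal{L}_{\textrm{M}}}
\newcommand{\La}{L_{\textrm{aux}}}
\newcommand{\OM}{\Omega^{\textrm{M}}}
\newcommand{\PM}{P^{\textrm{M}}}
\allowdisplaybreaks[2]
\begin{document}
\title{Universal metric coupling in supersymmetric Scalar-Tensor theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study supergravities in which the Planck mass is a function of chiral superfields, and ask which massless Scalar-Tensor theories they can reproduce if supersymmetry is broken and matter is to couple universally. We answer the question at the classical level, in the range $\gamma>1/2$ of the post-newtonian parameter. If all scalars of the gravitational sector are massless, universality forces them to be conformally coupled, whatever their number and superpotential. Then $\beta-1=(1-\gamma)(2\gamma-1)/12$, and the Brans-Dicke theory cannot be obtained. One massive multiplet removes the obstruction. With it we realize explicitly, on any compact field range, every theory whose conformal factor is $e^{K/6}$ for a K\"ahler potential $K$. This includes the Brans-Dicke theory with any $\omega>0$. Masses and soft terms are independent of the massless scalars, with no tuning other than that of the vacuum energy.
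\end{abstract}

\maketitle

\section{Introduction}

A scalar field that plays the role of Dark Energy is effectively massless in the solar system. It is compatible with tests of free fall if all particles feel it through one and the same metric, as in the Brans-Dicke (BD) theory \cite{BD} and in the other Scalar-Tensor theories \cite{DEF}. If particle physics is supersymmetric, this property has to hold in supergravity and has to survive supersymmetry breaking.

The problem was raised by Catena \cite{Catena}, who promoted the Planck mass to a chiral ``Planck superfield''. In the resulting Minimal Supersymmetric Brans-Dicke theory (MSBD) the auxiliary fields of supergravity depend on the new multiplet, and so carry it into the matter Lagrangian. Catena concluded that the weak equivalence principle is not guaranteed. The argument concerns one Lagrangian, and the existence of a consistent supersymmetric Scalar-Tensor theory was left open.

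Several related results are known. Brax and Martin found equivalence principle violations in supergravity quintessence with broken supersymmetry \cite{BM}. Ferrara {\it et al.} studied multiplets with superconformal couplings, which decouple from the compensator \cite{CSS}. The work closest to ours is that of Chiang and Murayama \cite{CM}. They considered one sequestered multiplet with a negligible superpotential, and showed that it stays light after supersymmetry breaking if it is conformally coupled. Recently Kallosh has embedded general non-minimal scalar-gravity actions in supergravity by means of a nilpotent multiplet \cite{Kallosh}. There the Jordan frame is a gauge choice, while here it has to be singled out by the matter sector, soft terms included.

In this paper we prove two complementary theorems. The first extends the obstruction of \cite{Catena} to any number of massless Planck superfields, with arbitrary kinetic function and superpotential, and finds all the exceptions with $\gamma>1/2$. The exceptions are the conformally coupled models, of which those of \cite{CSS,CM} are the simplest. What is new is that there are no others. The second theorem answers the open question of \cite{Catena} in the affirmative. After adding one massive multiplet, an arbitrary K\"ahler geometry with $\gamma>1/2$ can be coupled universally to matter. To our knowledge this gives the first supersymmetric extension of the BD theory with arbitrary $\omega>0$ that keeps a universal coupling when supersymmetry is broken.

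Section \ref{not} fixes the conventions and section \ref{ST} recalls what we need about Scalar-Tensor theories. The theorems and their consequences are stated in section \ref{susy} and proved in section \ref{comp}. Section \ref{con} discusses their limits. The appendix contains a global uniqueness argument and an extension to direct couplings with matter.

\section{Notation}
\label{not}

Our conventions are those of \cite{Wess}. The minimal supergravity multiplet $H$ consists of $e^a_m$, the gravitino and the auxiliary fields $b_m$ and $M$. In place of $M$ we use
\begin{equation}
u\equiv-\tfrac13\bar M\,,
\end{equation}
where a bar denotes complex conjugation. The Planck superfields $\Phi^i$ are gauge singlets with scalar components $A^i$ and auxiliary components $F^i$. The matter fields $\Psi$ are gauge multiplets and chiral multiplets, the latter with components $Q^r$ and $F^r$. Field indexes on a function denote derivatives, as in $\Omega_{i\jb}=\partial_i\partial_{\jb}\Omega$, and $\Omega^{i\jb}$ is the inverse matrix. All functions are smooth.

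\section{Scalar-Tensor theories and the universal metric coupling}
\label{ST}

A massless Scalar-Tensor theory is specified by a Riemannian metric $ds^2$ on the space of the scalars $\varphi$ and by a function $l(\varphi)$. In terms of the Einstein frame vielbein $e_*$,
\begin{equation}
\mathcal{L}=-e_*\Mp^2\left(\tfrac12\mathcal{R}_*+|\partial\varphi|^2\right)
+\LM[e^{l(\varphi)}e^a_{*m},\Psi]\,.
\label{st}
\end{equation}
Matter couples only to the Jordan frame vielbein $e^le^a_{*m}$. In that frame its masses and couplings are the same for all constant values of $\varphi$. The scalar charge of a test body is therefore proportional to its mass, and the weak equivalence principle holds.

Let $\alpha^2\equiv|\nabla l|^2$, computed with $ds^2$. Newton's constant and the post-newtonian parameters are \cite{DEF}
\begin{gather}
G=\frac{e^{2l}(1+\alpha^2)}{8\pi\Mp^2}\,,\qquad
\gamma=\frac{1-\alpha^2}{1+\alpha^2}\,,\nonumber\\
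\beta-1=\frac{\nabla l\cdot\nabla\alpha^2}{4(1+\alpha^2)^2}\,.
\label{ppn}
\end{gather}
The BD theory has one scalar and a constant $\alpha^2=1/(2\omega+3)$. We will work in the range $\alpha^2<1/3$, that is $\gamma>1/2$ or $\omega>0$. This is far wider than the range allowed by the Cassini measurement, $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}.

\section{Supersymmetric Scalar-Tensor theories}
\label{susy}

As in \cite{Catena}, we consider Lagrangians of the form $\mathcal{L}_\Phi[H,\Phi]+\LM[H,\Psi]$, also known as sequestered \cite{RS}. At the two derivative level they read
\begin{equation}
\mathcal{L}=\int d^2\theta\,2\mathcal{E}\Big[-\tfrac18(\bar{\mathcal{D}}\bar{\mathcal{D}}-8R)\,\Omega+P\Big]+\textrm{h.c.}\,,
\label{L}
\end{equation}
plus $\Phi$-independent gauge kinetic terms, where
\begin{equation}
\Omega=\Omega^\Phi+\OM\,,\qquad P=P^\Phi+\PM
\label{seq}
\end{equation}
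are gauge invariant. We assume that $\OM_{r\bar s}$ is positive definite and that there are no ghosts. The second condition means that $\Omega<0$ and that
\begin{equation}
K=-3\ln\left(-\Omega/3\Mp^2\right)
\end{equation}
defines a positive K\"ahler metric. Ordinary supergravity has constant $\Omega^\Phi$ and $P^\Phi$. The MSBD has $P^\Phi=0$ and $\Omega^\Phi=|A|^2-\frac32(A^2+\bar A^2)$.

By a {\it moduli space} we mean a connected complex manifold $D$ of constant scalar configurations that are Minkowski vacua. We call the coupling {\it universal} if $u$ and the matter fields, auxiliary ones included, take the same values everywhere on $D$. Since $b_m$ and the gravitino vanish in these vacua, $\LM$ is then the same Lagrangian, expanded around the same point, in all of them. Particle physics depends on the moduli only through the exchange of fields of the gravitational sector, which is suppressed by $1/\Mp^2$ like graviton exchange. The condition on $u$ is needed because $u$ generates soft terms, as the appendix shows in detail.

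Suppose that the coupling is universal and that the massive fields sit at their vacuum values. After eliminating $b_m$ and passing to the Einstein frame \cite{Wess}, the moduli are described by eq.~(\ref{st}) with
\begin{equation}
ds^2=K_{i\jb}\,dA^id\bar A^{\jb}\,,\qquad l=K/6\,,
\label{kahler}
\end{equation}
where now $\Omega$ and $K$ are restricted to $D$. There is also a derivative coupling through $b_m$, to which we return below. Eq.~(\ref{kahler}) gives
\begin{equation}
\alpha^2=\tfrac19K^{i\jb}K_iK_{\jb}\,.
\end{equation}
A central role will be played by the combination
\begin{equation}
\sigma\equiv(1-3\alpha^2)/\Omega\,.
\label{sigma}
\end{equation}
From $\Omega_{i\jb}=-\frac13\Omega\,(K_{i\jb}-\frac13K_iK_{\jb})$ one sees that the conditions $\alpha^2<1/3$, $\sigma<0$ and $\Omega_{i\jb}>0$ are equivalent. When they hold,
\begin{equation}
1/\sigma=\Omega-\Omega^{i\jb}\Omega_i\Omega_{\jb}\,.
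\label{sigma2}
\end{equation}

The question is which of the geometries (\ref{kahler}) occur when supersymmetry is broken. We start with the direct analogue of the BD idea, in which the gravitational sector has no massive scalars.

\medskip\noindent
{\bf Theorem 1.} {\it Let the theory (\ref{L}) have a moduli space $D$ on which all the $A^i$ are independent coordinates, and let the coupling be universal. Suppose that at one point of $D$ supersymmetry is broken and $\alpha^2<1/3$. Then $P^\Phi$ and $\sigma\equiv-1/(3M_*^2)$ are constant on $D$, so that
\begin{equation}
\Omega=-3M_*^2+\Gamma\,,\quad \Gamma=\Gamma^{i\jb}\Gamma_i\Gamma_{\jb}\,,\quad \Gamma_{i\jb}>0\,.
\label{conf}
\end{equation}
Conversely, if $P^\Phi$ is constant and eq.~(\ref{conf}) holds, any Minkowski vacuum lies in such a moduli space with universal coupling. If $D$ is complete in the metric (\ref{kahler}), it is a ball and $\Gamma=\sum_i|A^i|^2$ in suitable holomorphic coordinates.}
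\medskip

Eq.~(\ref{conf}) is the statement that the Planck superfields are conformally coupled. For one field it is the condition of \cite{CM}. It is a homogeneous Monge-Amp\`ere equation, of the kind familiar from no-scale models \cite{BCF}. Note that the constancy of the superpotential is part of the conclusion.

The theorem fixes the post-newtonian phenomenology. Since $\Omega\propto e^{-2l}$, a constant $\sigma$ implies
\begin{equation}
\nabla\alpha^2=\tfrac23(1-3\alpha^2)\nabla l\,.
\label{grad}
\end{equation}
Inserting this and $\Omega=-3M_*^2(1-3\alpha^2)$ in eqs.~(\ref{ppn}), we obtain for any number of fields
\begin{gather}
\beta-1=\tfrac1{12}(1-\gamma)(2\gamma-1)\,,\nonumber\\
8\pi G\,(2\gamma-1)=1/M_*^2\,.
\label{pred}
\end{gather}
The BD values $\beta=1$, $1/2<\gamma<1$ are thus excluded.

For the MSBD, eq.~(\ref{sigma2}) gives $1/\sigma=-\frac32(6|A|^2-A^2-\bar A^2)$, up to a constant coming from $\OM$. Hence, once supersymmetry is broken, no superpotential can make that model both massless and universal. Supersymmetry breaking is essential here. If all the auxiliary fields vanish in one vacuum of the MSBD, they vanish for every $A$, and the coupling is universal. The bound $\alpha^2<1/3$ is essential too. The no-scale model $\Omega^\Phi\propto-(A+\bar A)$ with constant $P\neq0$ \cite{noscale} has $\alpha^2=1/3$, broken supersymmetry and $u=0$ for every $A$.

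The remaining hypothesis of Theorem 1 is that no scalar of the gravitational sector is massive. Giving it up for a single multiplet removes the restriction (\ref{conf}) altogether.

\medskip\noindent
{\bf Theorem 2.} {\it Take any matter sector coupled to ordinary supergravity, with a Minkowski vacuum $Q=Q_0$ that breaks supersymmetry. Let $\Omega=-3\Mp^2$ and $u=u_0$ in this vacuum. Let $\Omega_0(A,\bar A)<0$ be any function on a domain $D$ such that $(\Omega_0)_{i\jb}>0$ and the corresponding $1/\sigma_0$ is bounded. Choose $m\geq\frac12\sup_D|1/\sigma_0|$, introduce one more chiral superfield $S$, and add to $\Omega^\Phi$ and $P^\Phi$ the terms
\begin{align}
\Delta\Omega&=|S|^2\left(\Omega_0+3\Mp^2+2m\right)-m\,(S+\bar S)\,,\nonumber\\
\Delta P&=\tfrac13\,y\,S^3\,,\qquad y=m\bar u_0\,.
\label{model}
\end{align}
Then $S=1$, $Q=Q_0$ is a ghost-free Minkowski vacuum for every $A\in D$. It is a minimum of the potential if the original vacuum is, and $S$ is massive. On this moduli space the coupling is universal and $\Omega=\Omega_0$.}
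\medskip

Boundedness of $1/\sigma_0$ is automatic on a compact field range. On such a range, therefore, every geometry (\ref{kahler}) with $\alpha^2<1/3$ occurs. The least number of massive multiplets needed in the gravitational sector is zero for the geometries (\ref{conf}) and one for all the others.

In particular we can take
\begin{equation}
\Omega_0=-3\Mp^2(A+\bar A)^q\,,\qquad q=\frac{3}{2\omega+3}<1\,,
\label{sbd}
\end{equation}
which has $\alpha^2=q/3$. For real $A$, with $\varphi^2=-\Omega_0/3$, the Jordan frame Lagrangian is
\begin{equation}
-\tfrac12\,e\left(\varphi^2\mathcal{R}+4\omega\,\partial_m\varphi\,\partial^m\varphi\right)
+\LM[e^a_m,u_0,\Psi]\,.
\end{equation}
This is the BD theory with parameter $\omega$, coupled to matter with constant soft terms. The construction covers the range $\varphi^2<2m(1-q)/3$, and $m$ can be as large as desired.

More generally, a one-field theory with $0<\alpha^2<1/3$ is determined by the function $\alpha^2(l)$. It is reproduced at constant $\textrm{Im}\,A$ by a potential $K(t)$, $t=A+\bar A$, that satisfies $K''=K'^2/9\alpha^2$ with $l=K/6$. This equation is solved by the quadratures
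\begin{equation}
K'=\exp\int\frac{dK}{9\,\alpha^2(K/6)}\,,\qquad t=\int\frac{dK}{K'}\,.
\label{quad}
\end{equation}
Theorem 2 thus applies to all these theories.

The mechanism behind eq.~(\ref{model}) is simple. The term linear in $S$ acts as a superpotential $-m\bar uS$, as in the Giudice-Masiero mechanism \cite{GM}. Together with $\Delta P$ it fixes $S$ at a point where $F^S+uS=0$. The moduli feel supersymmetry breaking only through this combination, so they do not feel it at all, and they do not react on $u$. The use of a singlet to modify the breaking transmitted by $u$ is known from anomaly mediation \cite{PR}.

Finally, consider the vector auxiliary field. The moduli contribute to it the term
\begin{equation}
b_m=\tfrac i2\left(K_i\,\partial_mA^i-K_{\jb}\,\partial_m\bar A^{\jb}\right).
\label{b}
\end{equation}
Its curl is proportional to the K\"ahler form, so it cannot be rotated away for arbitrary configurations. In this strict sense the observation of \cite{Catena} holds for every $\Omega$. The coupling is a derivative one, however, and it does not make the masses depend on the moduli.

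In the models (\ref{conf}), (\ref{sbd}) and (\ref{quad}) one can say more. There $\nabla\alpha^2$ is parallel to $\nabla l$. Since $\nabla_{\nabla l}\nabla l=\frac12\nabla\alpha^2$, the gradient lines of $l$ are geodesics. The matter source in eq.~(\ref{st}) points along $\nabla l$. If the matter current that couples to $b_m$ has no macroscopic value, it is therefore consistent to confine the scalars to one gradient line. On that line $\partial_mA^i$ is a real multiple of $K^{i\jb}K_{\jb}$, and eq.~(\ref{b}) vanishes identically.

\section{Component fields}
\label{comp}

Leaving aside the gauge bosons, the bosonic part of eq.~(\ref{L}) is \cite{Wess}
\begin{align}
e^{-1}\mathcal{L}={}&\tfrac16\Omega\mathcal{R}-\Omega_{i\jb}\,\partial_mA^i\partial^m\bar A^{\jb}-\tfrac19\Omega\,b^mb_m\nonumber\\
&-\tfrac i3\,b^m(\Omega_i\partial_mA^i-\cc)+\La\,,\label{bos}\\
\La={}&\Omega|u|^2+\Omega_{i\jb}F^i\bar F^{\jb}-V_D\nonumber\\
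&+\left(\bar u\,\Omega_iF^i+3uP+P_iF^i+\cc\right).
\label{aux}
\end{align}
In these two equations the indexes run over all chiral multiplets, and $V_D(Q,\bar Q)\geq0$ is the $D$-term potential. Varying $b_m$ gives eq.~(\ref{b}). The Jordan frame potential $V$ is the stationary value of $-\La$, and differs from the Einstein frame one by a positive factor. A Minkowski vacuum is a stationary point with $V=0$. It is supersymmetric if all auxiliary fields vanish.

\medskip\noindent
{\it An identity for the auxiliary fields.}
Consider first the Planck superfields alone, with arbitrary $\Omega$ and $P$. Following the compensator formalism (see for instance \cite{CSS}), introduce coordinates $Z^I=(Z^0,A^i)$ and define
\begin{gather}
\mathcal{N}=|Z^0|^2\Omega\,,\qquad \mathcal{W}=(Z^0)^3P\,,\nonumber\\
\Lambda=\mathcal{N}_{I\bar J}F^I\bar F^{\bar J}+(\mathcal{W}_IF^I+\cc)\,.
\end{gather}
At $Z^0=1$, with $F^0=u$, $\Lambda$ coincides with $\La$. There $\mathcal{N}_{0\bar0}=\Omega$, and the Schur complement of this entry is
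\begin{equation}
\Omega_{i\jb}-\Omega_i\Omega_{\jb}/\Omega=-\tfrac13\Omega\,K_{i\jb}\,.
\label{schur}
\end{equation}
For $\Omega<0$, ghosts are therefore absent exactly when $\mathcal{N}_{I\bar J}$ is invertible with a single negative eigenvalue.

Define $F^I(Z,\bar Z)$ and $\xi^I(Z,\bar Z)$ by
\begin{equation}
\mathcal{N}_{I\bar J}\bar F^{\bar J}+\mathcal{W}_I=0\,,\qquad
\mathcal{N}_{I\bar J}\,\xi^I=\delta^0_J\,.
\label{eom}
\end{equation}
At $Z^0=1$ one checks that $\xi^0=\sigma$ and $\xi^i=-K^{i\jb}K_{\jb}/\Omega$. The potential is $\mathcal{V}=-\Lambda=\mathcal{N}_{I\bar J}F^I\bar F^{\bar J}$. The dependence on $Z^0$ follows from eq.~(\ref{eom}) by homogeneity,
\begin{equation}
\bar F^{\bar0}=(Z^0)^2\,\bar u(A,\bar A)\,,\qquad \mathcal{V}=|Z^0|^4\,v(A,\bar A)\,.
\label{hom}
\end{equation}

Now introduce the symmetric matrix
\begin{equation}
B_{LI}=\mathcal{N}_{LI\bar J}\bar F^{\bar J}+\mathcal{W}_{LI}\,.
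\end{equation}
Differentiating the first of eqs.~(\ref{eom}) with respect to $Z^L$ and contracting with $\xi^I$ gives $\partial_L\bar F^{\bar0}=-B_{LI}\xi^I$. Since $\Lambda$ is stationary in the $F^I$, we also have $\partial_L\mathcal{V}=-B_{LI}F^I$. The symmetry of $B$ then implies
\begin{equation}
F^L\partial_L\bar F^{\bar0}=\xi^L\partial_L\mathcal{V}\,.
\end{equation}
Using eq.~(\ref{hom}) and setting $Z^0=1$, this becomes
\begin{equation}
F^i\partial_i\bar u-\xi^i\partial_iv=2\left(\sigma v-|u|^2\right).
\label{id0}
\end{equation}
Where $\sigma\neq0$, write $F^I=(u/\sigma)\xi^I+F^I_\perp$. Then $F_\perp^0=0$, and by eq.~(\ref{eom}) $F_\perp$ is orthogonal to $\xi$ with respect to $\mathcal{N}_{I\bar J}$. Hence $v=|u|^2/\sigma+\Omega_{i\jb}F_\perp^i\bar F_\perp^{\jb}$, and eq.~(\ref{id0}) takes the form
\begin{equation}
F^i\partial_i\bar u-\xi^i\partial_iv=2\sigma\,\Omega_{i\jb}F_\perp^i\bar F_\perp^{\jb}\,.
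\label{id}
\end{equation}
The first term on the left measures the failure of universality and the second the slope of the potential. The right-hand side has a definite sign if $\alpha^2<1/3$.

\medskip\noindent
{\it Proof of Theorem 1.}
We first take the matter sector into account, without approximations. By universality, $\OM$ and the quantities
\begin{align}
w&=\PM+\tfrac13\OM_{\bar s}\bar F^{\bar s}\,,\nonumber\\
\rho&=V_D-\OM_{r\bar s}F^r\bar F^{\bar s}-(\PM_rF^r+\cc)
\end{align}
are constant on $D$. Eq.~(\ref{aux}) is equal to $\Lambda-\rho$, where $\Lambda$ is built from $\Omega=\Omega^\Phi+\OM$ and $P=P^\Phi+w$. The vacuum values of $u$ and $F^i$ thus solve eq.~(\ref{eom}) for these two functions of $A^i$. The condition $V=0$ gives $v=-\rho$. Both $u$ and $v$ are then constant, and the left-hand side of eq.~(\ref{id}) vanishes.

Let $U$ be the connected component of the set $\{\sigma<0\}$ that contains the given point. On $U$ the matrix $\Omega_{i\jb}$ is positive, so $F_\perp=0$. Eq.~(\ref{eom}) then gives $\mathcal{W}_I=-(\bar u/\sigma)\delta^0_I$, that is
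\begin{equation}
P_i=0\,,\qquad 3P\sigma=-\bar u\,.
\label{res}
\end{equation}

Suppose that $u=0$. Then $F^i=0$ and $v=0$ on $U$, so $\rho=0$. But for $u=0$ the equations of the $F^r$ give
\begin{equation}
\rho=V_D+\OM_{r\bar s}F^r\bar F^{\bar s}\,.
\label{rho}
\end{equation}
All auxiliary fields would vanish, and supersymmetry would be unbroken. Therefore $u\neq0$, and by eq.~(\ref{res}) both $P$ and $\sigma$ are non-zero constants on $U$. By continuity of $\sigma$, the set $U$ is closed as well as open, so $U=D$. With $\Gamma\equiv\Omega-1/\sigma$, eq.~(\ref{sigma2}) is eq.~(\ref{conf}).

For the converse, let $P^\Phi$ be constant and eliminate only the $F^i$ from eq.~(\ref{aux}). The $A^i$ then appear only in the term $(\Gamma-\Gamma^{i\jb}\Gamma_i\Gamma_{\jb})|u|^2$, which is zero. A vacuum for one value of the $A^i$ is thus a vacuum for all values, with the same $u$ and the same matter fields. The statement about complete $D$ is proved in the appendix. \hfill$\square$

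\medskip
Flatness of the potential alone would not lead to this conclusion. In units $\Mp=1$, take $P=e^A$ and $K=K(t)$ with $t=A+\bar A$. The usual formula $v=e^{K/3}(|P_A+K_AP|^2/K_{A\bar A}-3|P|^2)$ turns $v=-\rho$ into
\begin{equation}
K''=\frac{(1+K')^2}{3-\rho\,e^{-t-K/3}}\,.
\end{equation}
For initial data with $K'=0$ and a positive denominator, this has local solutions with $K''>0$ and small $\alpha^2$, although $P$ is not constant. By eq.~(\ref{id}), $u$ cannot be constant in such models.

\medskip\noindent
{\it Proof of Theorem 2.}
In the original theory, eliminate the $F^r$ but not $u$. What remains of eq.~(\ref{aux}) can be written as
\begin{equation}
\La^{(0)}=-\kappa\,|u-u_*|^2-V_0\,,
\end{equation}
where $\kappa$, $u_*$ and $V_0$ depend only on the matter scalars. Here $V_0$ is the original potential, $u_*(Q_0)=u_0$, and $\kappa=-\Omega+\Omega^{r\bar s}\Omega_r\Omega_{\bar s}>0$. Moreover $u_0\neq0$, since otherwise $V_0(Q_0)=0$ would be given by eq.~(\ref{rho}) and supersymmetry would be unbroken.

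Set $\Sigma=\Omega_0+3\Mp^2+2m$ and $\hat F=F^S+uS$. Eq.~(\ref{aux}) is linear in $\Omega$ and $P$, and the new terms (\ref{model}) add to it
\begin{align}
\Delta\La={}&\Sigma|\hat F|^2+|S|^2\Sigma_{i\jb}F^i\bar F^{\jb}\nonumber\\
&+\big[(\bar S\,\Sigma_{\jb}\bar F^{\jb}+yS^2-m\bar u)\hat F+\cc\big].
\label{dl}
\end{align}
For $S\neq0$ we can eliminate the $F^i$. This leaves
\begin{equation}
\Delta\La=a|\hat F|^2+\big[(yS^2-m\bar u)\hat F+\cc\big]\,,
\end{equation}
where, by eq.~(\ref{sigma2}) and the choice of $m$,
\begin{equation}
a=\Sigma-\Sigma^{i\jb}\Sigma_i\Sigma_{\jb}=\frac1{\sigma_0}+3\Mp^2+2m>0\,.
\end{equation}
The equation of $u$ is now
\begin{equation}
u=u_*-m\hat F/\kappa\,.
\label{ueq}
\end{equation}
After substituting it, the coefficient of $|\hat F|^2$ becomes $a+m^2/\kappa$, and $\bar u$ is replaced by $\bar u_*$ in the linear term. Eliminating $\hat F$ gives the exact potential
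\begin{equation}
V=V_0+\frac{|yS^2-m\bar u_*|^2}{a+m^2/\kappa}\,.
\label{V}
\end{equation}

The second term is non-negative. It vanishes at $Q=Q_0$, $S=1$ for every $A\in D$. These points are therefore Minkowski vacua, and they are minima if $Q_0$ is a minimum of $V_0$. Since $y\neq0$, the same term gives a mass to both components of $S$. In these vacua $\hat F=0$, so $u=u_0$ by eq.~(\ref{ueq}). The matter auxiliary fields depend only on $Q$ and $u$, and keep their original values. The coupling is thus universal, and $\Omega=-3\Mp^2+\Sigma-2m=\Omega_0$.

It remains to exclude ghosts. The successive eliminations above bring the quadratic form $\mathcal{N}_{I\bar J}$ of the full theory to block diagonal form. The blocks are $\OM_{r\bar s}$, $|S|^2\Sigma_{i\jb}$, $-\kappa$ and $a+m^2/\kappa$. All are positive except $-\kappa$. Since $\Omega_0<0$, eq.~(\ref{schur}) shows that the full K\"ahler metric is positive. \hfill$\square$

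\medskip
The choice $y=m\bar u_0$ is not a tuning needed for universality. For any $y\neq0$, eq.~(\ref{dl}) vanishes and is stationary at $\hat F=F^i=0$, $S^2=m\bar u/y$. Changing $y$ only rescales $\Omega_0$ and shifts it by a constant. This remark makes no use of the form of $\LM$. Hence the degeneracy of the vacua and the constancy of $u$ survive any correction that modifies only $\LM[H,\Psi]$, provided the corrected original theory still has a Minkowski vacuum with $u\neq0$.

\section{Conclusions}
\label{con}

We have determined which massless Scalar-Tensor theories with $\gamma>1/2$ arise, with a universal coupling, on the complex moduli spaces of the supergravities (\ref{L}) with broken supersymmetry. If the gravitational sector has no massive scalars, the difficulty pointed out in \cite{Catena} is general. Only conformally coupled multiplets escape it, and they obey the relations (\ref{pred}). With one massive multiplet every geometry (\ref{kahler}) is allowed on compact field ranges. Eqs.~(\ref{model}) and (\ref{sbd}) then give a supersymmetric BD theory in which $\omega$ can be large enough to satisfy the solar system bounds.

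These results are classical and concern two derivative Lagrangians. Loops of the gravitational sector are not corrections to $\LM$ alone, and in general they will lift the moduli space. We have not addressed this naturalness problem. We have also neglected the small potential needed to identify a modulus with Dark Energy. The model (\ref{model}) provides a definite starting point for both questions.

\appendix*
\section{}

\noindent
{\it Complete moduli spaces.}
We use the following theorem of Stoll \cite{Stoll}. Let $D$ be a connected complex manifold, and let $\tau:D\to[0,r_0^2)$ be smooth with $\sup\tau=r_0^2$. Suppose that the sets $\{\tau\leq c\}$ are compact for $c<r_0^2$, that $\tau_{i\jb}>0$, and that $(\ln\tau)_{i\jb}$ is positive semidefinite with zero determinant where $\tau>0$. Then $D$ is biholomorphic to the ball of radius $r_0$, with $\tau=\sum_i|z^i|^2$.

Take $\tau=\Gamma$. By eq.~(\ref{conf}) and $\Omega<0$ we have $0\leq\Gamma<3M_*^2$. The same equation shows that $\Gamma_{i\jb}-\Gamma_i\Gamma_{\jb}/\Gamma$ is positive semidefinite and degenerate. Only the supremum and the compactness condition have to be checked.

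Near a zero of $\Gamma$, choose coordinates in which $\Gamma=\sum_i|z^i|^2+\textrm{Re}(C_{ij}z^iz^j)+O(|z|^3)$. The holomorphic quadratic terms of eq.~(\ref{conf}) give $C=2C$, so $C=0$. Every zero is therefore a non-degenerate minimum.

Next, eq.~(\ref{sigma}) gives $\alpha^2=\Gamma/9M_*^2$. By eq.~(\ref{grad}), the function
\begin{equation}
d=\sqrt3\;\textrm{artanh}\sqrt{\Gamma/3M_*^2}
\end{equation}
has $|\nabla d|=1$ where $\Gamma>0$. The descending gradient line from any point thus has length at most $d$, and by completeness it ends at a zero of $\Gamma$. The basins of attraction of the zeros are open and disjoint, and they cover $D$. Since $D$ is connected, there is exactly one zero.

Every point lies within a distance $d$ of this zero. The sets $\{\Gamma\leq c\}$ with $c<3M_*^2$ are then closed and bounded, hence compact. If $\sup\Gamma$ were smaller than $3M_*^2$, $D$ itself would be compact and $\Gamma$ would have a maximum, contradicting $\Gamma_{i\jb}>0$. Stoll's theorem now applies with $r_0^2=3M_*^2$, which completes the proof of Theorem 1.

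\medskip\noindent
{\it Direct couplings.}
One may try to compensate a varying $u$ by giving up eq.~(\ref{seq}). Consider
\begin{gather}
\OM=\sum_rY_r(A,\bar A)|Q^r|^2\,,\nonumber\\
\PM=\sum_kc_k(A)\prod_r(Q^r)^{n_{kr}}\,,
\end{gather}
with $Y_r>0$, $c_k\neq0$ and $d_k\equiv\sum_rn_{kr}$. We work locally, and to lowest order in $Q/\Mp$. Then $u$ and $F^i$ are fixed by the gravitational sector and act as a background. We show that eq.~(\ref{conf}) still follows if $\PM$ has no continuous $R$-symmetry.

In eq.~(\ref{aux}), shift $F^r\to F^r-(u+F^i\partial_i\ln Y_r)Q^r$ and normalize the $Q^r$ canonically. Besides soft scalar masses, one obtains the usual superpotential couplings $\hat c_k$ and holomorphic soft terms $\hat c_ka_k$ \cite{KL}, with
\begin{gather}
\hat c_k=c_k\prod_rY_r^{-n_{kr}/2}\,,\nonumber\\
a_k=(3-d_k)u+F^i\partial_i\ln\Big(c_k\prod_rY_r^{-n_{kr}}\Big)\,.
\end{gather}
Universality now means that all parameters of the matter Lagrangian are constant up to a change of units $s$, an $R$-rotation $\delta$ and rephasings $\vartheta_r$ of the fields, each of which may depend on the moduli. In particular,
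\begin{equation}
\hat c_k=\hat c^{\,0}_k\,s^{3-d_k}e^{i\delta+i\sum_rn_{kr}\vartheta_r}\,,\quad
a_k=a^0_k\,s\,e^{-i\delta}\,,
\label{univ}
\end{equation}
with constant $\hat c^{\,0}_k$ and $a_k^0$.

The absence of an $R$-symmetry means that the system $\sum_rn_{kr}q_r=1$ has no solution. By linear algebra there are then real numbers $\nu_k$ with $\sum_k\nu_k=1$ and $\sum_k\nu_kn_{kr}=0$ for all $r$. Define a holomorphic function $h$ by $h^3=\prod_kc_k^{\nu_k}$. The super-Weyl transformation $\Omega\to\Omega/|h|^2$, $P\to P/h^3$ is a field redefinition, and it sets $h=1$. In the new variables
\begin{equation}
\prod_k\hat c_k^{\,\nu_k}=1\,,\qquad \sum_k\nu_ka_k=3u\,,
\end{equation}
whatever the functions $Y_r$. By eq.~(\ref{univ}), the first relation makes $s^3e^{i\delta}$ constant, and the second then makes $u$ constant.

Since $s$ is constant, so is the vacuum energy of matter, and therefore $v$ is constant on a space of Minkowski vacua. For $\alpha^2<1/3$, eq.~(\ref{id}) again gives eq.~(\ref{res}). If $u=0$, then $F^i=v=0$. Matter then has no soft terms and zero vacuum energy, so supersymmetry is unbroken. If $u\neq0$, $\sigma$ is constant and eq.~(\ref{conf}) holds. For constant $Y_r$ and $c_k$, the same argument shows that the constancy of $u$ required in section \ref{susy} is necessary for these matter sectors.

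\end{document}
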